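# The sharp range and the exact hypothesis for extrapolated elliptic regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a divergence form operator with mixed boundary conditions on a nonsmooth domain is an isomorphism $H^{1+s,p}_D(\Omega)\to H^{s-1,p}_D(\Omega)$. Meinlschmidt and Rehberg proved this for small $|s|$, assuming the case $s=0$ and that the coefficients are multipliers. We replace their small interval by an explicit region of pairs $(s,p)$, which does not involve the multiplier norm, and show by examples that it cannot be enlarged. We also find a condition, on the divergence of the coefficient matrix alone, which is necessary and sufficient for any gain of differentiability.

## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded nonsmooth domain with Dirichlet boundary part $D$, and let $\rho$ be a bounded, measurable, elliptic matrix function. Put $L=-\nabla\cdot\rho\nabla+1$. The exponents $p$ for which $L:W^{1,p}_D(\Omega)\to W^{-1,p}_D(\Omega)$ is invertible form an open interval $I=(p_-,p_+)$ containing $2$. We are interested in the property
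$$L:H^{1+s,p}_D(\Omega)\to H^{s-1,p}_D(\Omega)\quad\text{is a topological isomorphism.}\tag{1.1}$$
Meinlschmidt and Rehberg [MR, Thm. 3.9] showed that if $p\in I$ and the entries of $\rho$ are multipliers on $H^{\tau,p}(\Omega)$ and $H^{\tau,p'}(\Omega)$, then (1.1) holds for $|s|<\bar s$. They also treat lower order terms and the Slobodetskii scale. Their $\bar s$ comes from Sneiberg's theorem, and its lower bound tends to zero as the multiplier norm grows. We determine how large $s$ may be and what has to be assumed on $\rho$, in the same geometric setting.

**The range.** For $0<\theta<1$ let $m(\theta)$ be the supremum of all $\tau\in[0,\theta)$ such that the entries of $\rho$ are multipliers on $H^{\tau,1/\theta}(\Omega)$. For $\theta\le0$ put $m(\theta)=d\theta$. Theorem 3.8 gives (1.1) whenever
$$-m\Big(\frac1{p_-}-\frac1p\Big)<s<m\Big(\frac1p-\frac1{p_+}\Big).\tag{1.2}$$
This includes exponents $p\notin I$. Under the assumptions of [MR] it yields the interval
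$$-\tau\Big(1-\frac{p'}{(p_-)'}\Big)<s<\tau\Big(1-\frac p{p_+}\Big),\tag{1.3}$$
and each endpoint needs only one of the two multiplier assumptions. For piecewise Lipschitz coefficients and $p\in I$, the range (1.2) is $1/p_+<1/p-s<1/p_-$. In Theorem 5.1 we construct, for all $d\ge2$, $p_+\in(2,\infty)$ and $\kappa\in(0,1]$, an operator with $m(\theta)=\kappa\theta$ on $(0,1)$ for which (1.2) is the exact range for every $p\in I$. If $p_+>d$, it is the exact range for every $p$.

**The hypothesis.** Theorem 4.3 shows that, for $p\in I$, property (1.1) holds for some $s>0$ *if and only if* there are $\sigma,C>0$ with
$$\Big|\int_\Omega\rho e_k\cdot\nabla v\Big|\le C\varepsilon^\sigma|B|\qquad(k=1,\dots,d).\tag{Div}$$
Here $B$ is any ball of radius $R\le1$, $\varepsilon\in(0,1]$, and $v\in C_c^\infty(B\cap\Omega)$ satisfies $|\nabla v|\le1$ and $|v|\le\varepsilon R$. For scalar $\rho$ this is equivalent to a multiplier assumption. For matrices it is much weaker: it holds whenever the columns of $\rho$ are divergence free, however rough they are.

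### Earlier work

For $p$ equal or close to $2$, small gains of differentiability under multiplier assumptions were obtained in [Joc], [BGL] and [HMW]. The exponent in [BGL] is explicit but depends on the multiplier norm. Coefficients in fractional Sobolev or Besov spaces are treated in [CFR], with a loss of smoothness, and in [BCGOP], in the critical case. Regions of exponents like (1.2) are familiar from the Laplacian on Lipschitz domains [JK]. The divergence of the coefficients also enters the form boundedness criteria of [MV].

We prove (1.2) by combining a weighted gradient estimate with pointwise freezing of the coefficients. The weighted estimate is of Fefferman–Phong type [Fef], and deriving it from local higher integrability is in the spirit of Shen [She]. We also use decompositions in the style of Hedberg and Netrusov [HN], and Hajłasz gradients [Haj]. Section 4 adapts the Neumann series argument of [Grö] and [BGL]. The examples build on the quasiconformal distortion of Cantor sets [GV] and on Meyers' example [Mey].

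### Outline

Section 2 fixes the setting. Section 3 establishes (1.2) and (1.3), including lower order terms. Section 4 proves the characterization by (Div), and Section 5 contains the examples.

## 2 Preliminaries

We write $\langle g\rangle_{t,Q}=(|Q|^{-1}\int_Q|g|^t)^{1/t}$. The Hardy–Littlewood maximal operator is $M$, and $M_tg=(M|g|^t)^{1/t}$. The dyadic cubes of side length $\ell(Q)=2^{-k}$ form the family $\mathcal D_k$. Functions on $\Omega$, including $\rho$, are extended by zero unless we say otherwise.

Let $\Delta_j=\psi_j*$, $j\ge0$, be a Littlewood–Paley decomposition with real even kernels. Here $\hat\psi_0$ is supported in $\{|\xi|\le2\}$, and $\psi_j=2^{jd}\psi(2^j\cdot)$ for $j\geq1$, with $\hat\psi$ supported in $\{\frac12\le|\xi|\le2\}$. Put $\tilde\Delta_j=\sum_{|i-j|\le2}\Delta_i$.

### 2.1 Assumptions

A set $E$ is an *$n$-set* if $\mathcal H_n(E\cap B(x,R))\approx R^n$ for $x\in E$ and $R\le1$. The following is [MR, Assumption 2.3], and it is in force throughout.

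**Assumption 2.1.** The bounded domain $\Omega\subset\mathbb R^d$, $d\ge2$, is a $d$-set, and $D\subseteq\partial\Omega$ is a closed $(d-1)$-set. Each point of $\overline{\partial\Omega\setminus D}$ has an open neighbourhood $\mathcal U$ and a bi-Lipschitz map of $\mathcal U$ onto $(-1,1)^d$ which takes $\mathcal U\cap\Omega$ onto $(-1,0)\times(-1,1)^{d-1}$.

Then $\partial\Omega$ is a $(d-1)$-set. With $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, every ball $B$ of radius $R\le1$ therefore satisfies
$$|B\cap\{\delta\le\varepsilon R\}|\lesssim\varepsilon|B|,\qquad\langle\delta^{-s}\rangle_{r,B}\lesssim R^{-s}\quad(0<sr<1).\tag{2.1}$$

### 2.2 Function spaces

Let $X\in\{H,W\}$ denote the Bessel or the Sobolev–Slobodetskii scale. For $1/p<\sigma<1+1/p$, the space $X^{\sigma,p}_D(\mathbb R^d)$ consists of the functions in $X^{\sigma,p}(\mathbb R^d)$ with zero trace on $D$. Spaces on $\Omega$ are defined by restriction, and $X_D^{-\sigma,p'}(\Omega)$ is the antidual of $X_D^{\sigma,p}(\Omega)$. We omit $\Omega$ from spaces with subscript $D$. We always assume
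$$1<p<\infty,\qquad -1/p'<s<1/p.$$
We use the following facts from [BE]; for (F1)–(F3) see also [MR, Sects. 2, 3].

* **(F1)** The restrictions $C_D^\infty(\Omega)$ of test functions supported away from $D$ are dense in $H^{\sigma,p}_D$ for $1/p<\sigma\le1$. An equivalent norm on $W^{1,p}_D=H^{1,p}_D$ is $\|\mathbf u\|_{L^p(\Omega)}$, where $\mathbf u=(u,\nabla u)$.
* **(F2)** The spaces $H^{1+s,p}_D$ form a complex interpolation scale in $(s,1/p)$. For fixed $p$, real interpolation with parameter $p$ gives $W^{1+s,p}_D$, provided the resulting $s$ is nonzero. The same holds for the spaces $H^{s-1,p}_D$.
* **(F3)** Extension by zero is bounded from $H^{s,p}(\Omega)$ to $H^{s,p}(\mathbb R^d)$ for $0\le s<1/p$.
* **(F4)** One extension operator is bounded from $H^{\sigma,p}(\Omega)$ to $H^{\sigma,p}(\mathbb R^d)$ for all $0<\sigma<2$ and all $p$. This is due to Rychkov [Ryc].

Let $0<s<1/p$ and let $Z\in L^p(\mathbb R^d)^d$ vanish outside $\Omega$. Extending $v$ by (F4), we obtain
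$$\Big|\int_\Omega Z\cdot\overline{\nabla v}\Big|\lesssim\|\operatorname{div}Z\|_{H^{s-1,p}(\mathbb R^d)}\|v\|_{H^{1-s,p'}_D}\qquad(v\in C_D^\infty(\Omega)).\tag{2.2}$$

We also need the usual extension by reflection. Cover $\overline{\partial\Omega\setminus D}$ by charts $\mathcal U_1,\dots,\mathcal U_n$, and let $\Theta_i:\mathcal U_i\to\mathcal U_i$ be the bi-Lipschitz reflections they induce. Choose $\chi_i\in C_c^\infty(\mathcal U_i)$ whose sum is $1$ near $\overline{\partial\Omega\setminus D}$. Put $\mathcal Eu=u$ on $\Omega$ and $\mathcal Eu=\sum_i(\chi_iu)\circ\Theta_i$ outside $\overline\Omega$.

For $u\in C_D^\infty(\Omega)$, the function $\mathcal Eu$ is Lipschitz and vanishes near $D$. With $K_i=\operatorname{supp}\chi_i\cup\Theta_i(\operatorname{supp}\chi_i)$ we have
$$|\mathcal Eu|+|\nabla\mathcal Eu|\lesssim\mathcal R\mathbf u,\qquad\text{where}\quad\mathcal RG:=|G|+\sum_i1_{K_i}\,|G|\circ\Theta_i.\tag{2.3}$$
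By density, $\mathcal E$ maps $W^{1,p}_D$ into $W^{1,p}_D(\mathbb R^d)$ and (2.3) persists.

### 2.3 Operators

Let $\rho:\Omega\to\mathbb C^{d\times d}$ be measurable, with $|\rho|\le\rho^\bullet$ and $\operatorname{Re}\rho\xi\cdot\bar\xi\ge\rho_\bullet|\xi|^2$, where $\rho_\bullet>0$. Define
$$\langle Lu,v\rangle=\int_\Omega\rho\nabla u\cdot\overline{\nabla v}+u\bar v .$$
Let $I$ be the set of $p$ for which $L:W^{1,p}_D\to W^{-1,p}_D$ is invertible. Since $\Omega$ is bounded, these inverses are consistent. By Lax–Milgram, (F2) and Sneiberg's theorem, $I=(p_-,p_+)$ with $1\le p_-<2<p_+\le\infty$; compare [HJKR].

The adjoint $L^*$ has coefficient matrix $\rho^*$, interval $((p_+)',(p_-)')$, and the same function $m$. For $s<0$, an operator on $X_D^{1+s,p}$ is understood as the adjoint of its formal adjoint on $X_D^{1-s,p'}$.

**Definition 2.2.** The pair $(s,p)$ is *regular* in the scale $X$ if $L:X^{1+s,p}_D\to X^{s-1,p}_D$ is a topological isomorphism whose inverse agrees on $L^\infty(\Omega)$ with the Lax–Milgram inverse.

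The last requirement is automatic for $p\in I$. Regularity and condition (1.2) are both invariant under $(L,s,p)\mapsto(L^*,-s,p')$.

As in [MR], we also consider
$$A=-\nabla\cdot\rho\nabla-\nabla\cdot\beta_{\rm div}+\beta_g\cdot\nabla+\eta+\operatorname{tr}_E^*\varrho\operatorname{tr}_E,$$
defined by its sesquilinear form. Here $\beta_{\rm div},\beta_g\in L^\infty(\Omega)^d$, $\eta\in L^d(\Omega)$, the set $E\subseteq\overline\Omega$ is a $(d-1)$-set, and $\varrho\in L^\infty(E;\mathcal H_{d-1})$. We write $\mathcal M(Z)$ for the pointwise multipliers on a space $Z$, entrywise for vectors and matrices.

## 3 The range of extrapolation

The proof runs through an auxiliary space. It contains $H^{s,p}(\mathbb R^d)$, but it measures only size, so the solution operator preserves it without any smoothness of $\rho$.

**Definition 3.1.** Let $0<s<1$ and $1<p<q<\infty$. A function $G$ on $\mathbb R^d$ belongs to $Y=Y^{s,p}_q$ if there are $G_k\ge0$ and $N\in L^p(\mathbb R^d)$ such that
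$$|G|\le\sum_{k\ge0}G_k,\qquad\langle G_k\rangle_{q,Q}\le2^{-ks}N(x)\quad(x\in Q\in\mathcal D_k).$$
We let $\|G\|_Y$ be the infimum of $\|N\|_p$.

If $Q'\ni x$ is any ball or cube of diameter comparable to $2^{-k}$, covering it by cubes from $\mathcal D_k$ gives
$$\langle G_k\rangle_{q,Q'}\lesssim2^{-ks}MN(x).\tag{3.1}$$

**Lemma 3.2.**

1. We have $H^{s,p}(\mathbb R^d)\hookrightarrow Y\hookrightarrow L^p(\mathbb R^d)$.
2. The operators $M$ and $\mathcal R$ are bounded on $Y$.
3. Let $1/r<1/p-1/q$, and let $\omega\ge0$ satisfy $\langle\omega\rangle_{r,Q}\lesssim\ell(Q)^{-s}$ for $\ell(Q)\le1$. Then $\|\omega MG\|_p\lesssim\|G\|_Y$.
4. Let $1\le t\le q$ and $s>d(1/p-1/t)$. There is $\pi\in(0,p)$ such that $\sum_{k\ge j}\langle G_k\rangle_{t,Q'}\lesssim2^{-js}M_\pi N(x)$ for all $j\geq0$ and all cubes $Q'\ni x$ with $\ell(Q')\approx2^{-j}$.

*Proof.* (1) Take $G_k=|\Delta_kG|$. Since $\Delta_k=\tilde\Delta_k\Delta_k$, we have
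$$\sup_Q|\Delta_kG|\lesssim M(\Delta_kG)(x)\qquad(x\in Q\in\mathcal D_k).\tag{3.2}$$
So $N=CM(\sup_k2^{ks}|\Delta_kG|)$ is admissible. The second embedding follows from $\|G_k\|_p\le2^{-ks}\|N\|_p$.

(2) For $x\in Q\in\mathcal D_k$, the $L^q$ bound for $M$ gives
$$\langle MG_k\rangle_{q,Q}\lesssim\langle G_k\rangle_{q,3Q}+\sup_{Q'\supset Q}\langle G_k\rangle_{1,Q'}\lesssim2^{-ks}MN(x).$$
If $Q$ meets $K_i$, then $|Q\cap\mathcal U_i|\gtrsim|Q|$. By (3.1),
$$\langle1_{K_i}G_k\circ\Theta_i\rangle_{q,Q}\lesssim2^{-ks}(MN)(\Theta_iy)\qquad(y\in Q\cap\mathcal U_i).$$
Averaging over $y$ gives the admissible function $CM(1_{\mathcal U_i}(MN)\circ\Theta_i)$.

(3) By (2) it suffices to estimate $\omega G$. Define $b$ by $1/b+1/q+1/r=1$, so that $1<b<p'$. For $0\le g\in L^{p'}$, Hölder's inequality on each cube gives
$$\int\omega|G|g\le\sum_{k\ge0}\sum_{Q\in\mathcal D_k}c_Q\inf_Q(N\,M_bg),\qquad c_Q=|Q|\,\ell(Q)^s\langle\omega\rangle_{r,Q}.$$
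For $Q_0\in\mathcal D_j$, Jensen's inequality yields
$$\sum_{Q\subseteq Q_0}c_Q\le\sum_{k\ge j}2^{-ks}|Q_0|\langle\omega\rangle_{r,Q_0}\lesssim|Q_0|.$$
Apply this to the maximal cubes on which $N\,M_bg$ exceeds a given level, and integrate over the levels. We get $\int\omega|G|g\lesssim\int N\,M_bg\lesssim\|N\|_p\|g\|_{p'}$.

(4) Choose $\pi<p$ with $\pi\le t$ and $s>d(1/\pi-1/t)$. For $Q_0\in\mathcal D_j$ and $k=j+n$, the inclusion $\ell^\pi\subseteq\ell^t$ gives
$$\langle G_k\rangle_{t,Q_0}\le2^{-ks-nd/t}\Big(\sum_{\mathcal D_k\ni Q\subseteq Q_0}\inf_QN^\pi\Big)^{1/\pi}\le2^{-ks}2^{nd(1/\pi-1/t)}\langle N\rangle_{\pi,Q_0}.$$
Now sum over $n$ and cover $Q'$ by boundedly many $Q_0$. ∎

We next express the multiplier property through differences. For $0<\tau<1\le r$, let $\mathcal N(\tau,r)$ be the class of $a\in L^\infty(\mathbb R^d)$ such that
$$\langle a(\cdot+h)-a\rangle_{r,B}\lesssim(|h|/R)^\tau$$
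for all $h$ and all balls $B$ of radius $R\le1$. Put
$$\mathcal K_aG(x)=\int_{\mathbb R^d}\frac{|a(x)-a(y)|}{|x-y|^{d+s}}\,|G(y)|\,dy.$$

**Lemma 3.3.**

1. If $a\in L^\infty(\Omega)\cap\mathcal M(H^{\tau,r}(\Omega))$ and $0<\tau<1/r<1$, then $a\in\mathcal N(\tau,r)$.
2. We have $\mathcal N(\tau,r)\subseteq\mathcal N(\tau\min(1,r/r_1),r_1)$.
3. If $a\in\mathcal N(\tau,r)$, $0<s<\tau$ and $1/r<1/p-1/q$, then $\|\mathcal K_aG\|_p\lesssim\|G\|_Y$.
4. If $a\in\mathcal N(\tau,r)$, $0<s<\tau$ and $p\le r$, then $a\in\mathcal M(H^{s,p}(\mathbb R^d))$.

In particular,
$$m(\theta_1)\ge m(\theta)\min(1,\theta_1/\theta)\qquad(0<\theta,\theta_1<1).\tag{3.3}$$

*Proof.* (1) We may assume $|h|\le R$. Take a standard cutoff $\chi\in C_c^\infty(3B)$ equal to $1$ on $2B$. By (F3), $\|a\chi\|_{H^{\tau,r}(\mathbb R^d)}\lesssim R^{d/r-\tau}$. Now use $\|g(\cdot+h)-g\|_r\lesssim|h|^\tau\|g\|_{H^{\tau,r}}$.

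(2) Use Hölder's inequality if $r_1\le r$, and the boundedness of $a$ otherwise.

(3) Fix $\sigma\in(s,\tau)$ and set
$$w(x)=1+\sum_{j\ge0}2^{j\sigma}\langle a-a(x)\rangle_{1,B(x,2^{-j})}.$$
Minkowski's inequality gives
$$\langle w\rangle_{r,B}\lesssim1+\sum_j2^{j\sigma}\min(1,(2^jR)^{-\tau})\lesssim R^{-\sigma}.$$
Hence $\omega=w^{s/\sigma}$ satisfies the assumption of Lemma 3.2(3).

For $|x-y|\le\frac12$, compare $a(x)$ and $a(y)$ with the mean of $a$ over $B(x,|x-y|)$. This gives $|a(x)-a(y)|\lesssim|x-y|^\sigma(w(x)+w(y))$. Since $a$ is bounded, it follows for all $x,y$ that
$$\frac{|a(x)-a(y)|}{|x-y|^{d+s}}\lesssim\vartheta(x,y)+\vartheta(y,x),\qquad\vartheta(x,y):=\frac{\min(1,|x-y|^\sigma w(x))}{|x-y|^{d+s}}.$$
The function $\vartheta(x,\cdot)$ is radially decreasing about $x$, with integral $C\omega(x)$. So the first kernel contributes at most $C\omega MG$ pointwise. By duality, the second contributes at most $C\|\omega G\|_p$ in $L^p$. Lemma 3.2(3) gives the claim.

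(4) By (2) we may assume $r>p$, and we then take $q$ large. Since $\sum_j2^{js}|\psi_j(z)|\lesssim|z|^{-d-s}$, we have
$$\sum_j2^{js}|\Delta_j(aG)-a\Delta_jG|\lesssim\mathcal K_aG .$$
The claim follows from (3), Lemma 3.2(1) and the square function characterization of $H^{s,p}$. ∎

**Example 3.4.** Let $0<\kappa\le1$, and let $S\supseteq\partial\Omega$ be a closed set with
$$|B\cap\{\operatorname{dist}(\cdot,S)\le\varepsilon R\}|\lesssim\varepsilon^\kappa|B|$$
for all balls of radius $R\le1$. Suppose that $\rho$ is locally Lipschitz off $S$, with $|\nabla\rho|\lesssim1/\operatorname{dist}(\cdot,S)$. Then $|\rho(x+h)-\rho(x)|\lesssim(|h|/\operatorname{dist}(x,S))^\tau$, so $\rho\in\mathcal N(\tau,r)$ for $\tau r<\kappa$. Thus $m(\theta)\ge\kappa\theta$ on $(0,1)$. In particular, $m(\theta)=\theta$ on $(0,1)$ if $\rho$ is piecewise Lipschitz and its interfaces form a $(d-1)$-set.

The interval $I$ enters through the following local estimate.

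**Lemma 3.5.** Let $p_-<t<2<q<p_+$, and let $Q$ be a cube with $\ell=\ell(Q)\le1$. Suppose that $u\in W^{1,t}_D$ satisfies $\langle Lu,\chi v\rangle=0$ for all $v\in C_D^\infty(\Omega)$ and all $\chi\in C_c^\infty(\operatorname{int}3Q)$. Then
$$\|\mathbf u\|_{L^q(Q)}\lesssim\ell^{d/q-d/t}\|\mathbf u\|_{L^t(\Omega)}.$$

*Proof.* Normalize $\|\mathbf u\|_t=1$. Define
$$q_0=t,\qquad\frac1{q_{i+1}}=\max\Big(\frac1{q_i}-\frac1d,\frac1q\Big),\qquad\frac1{n_i}=\frac1{q_{i+1}}+\frac1d .$$
The $q_i$ lie in $I$ and reach $q$ after finitely many steps. Moreover, $1<n_i<d$ and $n_i\le q_i$. Choose real cutoffs $\zeta_i\in C_c^\infty(\operatorname{int}3Q)$ equal to $1$ on $Q$, with $|\nabla\zeta_i|\lesssim1/\ell$ and $\zeta_i=1$ near $\operatorname{supp}\zeta_{i+1}$. We claim that
$$\zeta_iu\in W^{1,q_i}_D,\qquad\|\zeta_iu\|_{W^{1,q_i}_D}\lesssim\ell^{d/q_i-d/t}.$$

For $i=0$ this follows from the Hölder and Sobolev inequalities, since $t<d$. If it holds for $i$, then $\|\zeta_iu\|_{W^{1,n_i}_D}\lesssim\ell^{d/n_i-d/t}$ by Hölder's inequality. We have
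$$\langle L(\zeta_{i+1}u),v\rangle=\int_\Omega u\,\rho\nabla\zeta_{i+1}\cdot\overline{\nabla v}-(\rho\nabla u\cdot\nabla\zeta_{i+1})\,\bar v .$$
By the embeddings $W_D^{1,n_i}\hookrightarrow L^{q_{i+1}}$ and $L^{n_i}\hookrightarrow W_D^{-1,q_{i+1}}$, this functional has norm at most
$$C\ell^{-1+d/n_i-d/t}=C\ell^{d/q_{i+1}-d/t}$$
in $W_D^{-1,q_{i+1}}$. Since $q_{i+1}\in I$, the claim follows for $i+1$. ∎

For $\mathbf H=(H_0,H)\in L^t(\Omega)^{1+d}$ with $t\in I$, let $u\in W^{1,t}_D$ solve
$$\langle Lu,v\rangle=\int_\Omega H_0\bar v+H\cdot\overline{\nabla v},$$
and put $T\mathbf H=\mathbf u$. The operator $T$ is bounded on $L^t$ for every $t\in I$.

**Proposition 3.6.** Let $p_-<t<2<q<p_+$, $p<q$, $0<s<1$ and $s>d(1/p-1/t)$. If $\mathbf H\in Y$ vanishes outside $\Omega$, then $\mathbf H\in L^t$ and $\|T\mathbf H\|_Y\lesssim\|\mathbf H\|_Y$.

*Proof.* Let $G_k$ and $N$ be as in Definition 3.1. Write $\mathbf H=\sum_k\mathbf H_k$, where $|\mathbf H_k|\le G_k1_\Omega$. By Lemma 3.2(4), this series converges absolutely in $L^t$.

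For $Q\in\mathcal D_j$ with parent $\hat Q$, put $A_Q=3\hat Q\setminus3Q$ if $j\ge1$, and $A_Q=\Omega\setminus3Q$ if $j=0$. On $Q$ define
$$G_j'=|T(1_{3Q}\mathbf H_j)|+\sum_{k\ge j}|T(1_{A_Q}\mathbf H_k)|.$$
If $Q_0\supset Q_1\supset\cdots$ are the dyadic cubes containing a given point, then $1_{3Q_k}+\sum_{j\le k}1_{A_{Q_j}}=1$ on $\Omega$ for every $k$. Therefore $|T\mathbf H|\le\sum_jG_j'$ almost everywhere.

Let $x\in Q\in\mathcal D_j$, where we may assume that $Q$ meets $\Omega$. Use the $L^q$ bound of $T$ for the first term of $G_j'$. For the other terms use Lemma 3.5 and the $L^t$ bound of $T$. This gives
$$\langle G_j'\rangle_{q,Q}\lesssim\langle G_j\rangle_{q,3Q}+\sum_{k\ge j}\langle G_k\rangle_{t,CQ}\lesssim2^{-js}(MN+M_\pi N)(x),$$
by (3.1) and Lemma 3.2(4). Since $\pi<p$, the proof is complete. ∎

The next lemma converts this information on size into differentiability.

**Lemma 3.7.** Let $1/r<1/p-1/q$, $0<s<\tau$, $sr<1$ and $\rho\in\mathcal N(\tau,r)$. Suppose that $u\in W^{1,p}_D$ satisfies $\mathbf u\in Y$ and
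$$-\operatorname{div}(\rho\nabla u)=g-\operatorname{div}F\quad\text{in }\mathcal D'(\Omega),$$
where $g\in L^p(\mathbb R^d)$ and $F\in H^{s,p}(\mathbb R^d)^d$. Then $u\in H^{1+s,p}_D$ and
$$\|u\|_{H^{1+s,p}_D}\lesssim\|\mathbf u\|_Y+\|F\|_{H^{s,p}}+\|g\|_p .$$

*Proof.* *Step 1: an extension which is smooth outside $\overline\Omega$.* Let $U=\mathcal Eu$. By (2.3) and Lemma 3.2(2), $\|\nabla U\|_Y\lesssim\|\mathbf u\|_Y$. Take a Whitney partition of unity $(\varphi_Q)$ for $\mathbb R^d\setminus\overline\Omega$. Let $U_Q$ be the mean of $U$ over the enlarged Whitney cube supporting $\varphi_Q$, and put
$$V=U-\sum_Q\varphi_Q(U-U_Q),\qquad G=\nabla V.$$
The function $U$ has bounded support, and by Poincaré's inequality the series converges in $W^{1,p}(\mathbb R^d)$. Its terms are supported away from $\overline\Omega$. Hence $V\in W^{1,p}_D(\mathbb R^d)$ extends $u$, and $\|V\|_{W^{1,p}}\lesssim\|\mathbf u\|_p$.

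Outside $\overline\Omega$ we have $V=\sum\varphi_QU_Q$. Poincaré's inequality for neighbouring cubes gives
$$|G(y)|+\delta(x)|\nabla G(y)|\lesssim M(\nabla U)(x)\qquad(x\notin\overline\Omega,\ |y-x|\le\delta(x)/2).\tag{3.4}$$
Thus $\|G\|_Y\lesssim\|\mathbf u\|_Y$. Put $Z=M(|\nabla U|+|G|+|F|)$. By (2.1) and Lemmas 3.2 and 3.3,
$$\|\delta^{-s}Z\|_p+\|\mathcal K_\rho G\|_p\lesssim\|\mathbf u\|_Y+\|F\|_{H^{s,p}}.\tag{3.5}$$

*Step 2: a pointwise estimate.* We claim that, almost everywhere,
$$\Big(\sum_{j\ge1}4^{js}|\Delta_jG|^2\Big)^{1/2}\lesssim\delta^{-s}Z+\mathcal K_\rho G+Mg+\Big(\sum_{j\ge1}4^{js}(M\tilde\Delta_jF)^2\Big)^{1/2}.\tag{3.6}$$
Fix $x\notin\partial\Omega$. The terms with $2^j\delta(x)\le1$ contribute at most $C\delta(x)^{-s}MG(x)$. From now on let $2^j\delta(x)>1$, and note that the sum of $2^{js}(2^j\delta(x))^{-1}$ over these $j$ is at most $C\delta(x)^{-s}$.

Suppose $x\notin\overline\Omega$. Write $\Delta_jG(x)=\int\psi_j(x-y)(G(y)-G(x))\,dy$. Use (3.4) for $|y-x|\le\delta(x)/2$ and the decay of $\psi$ elsewhere. We obtain $|\Delta_jG(x)|\lesssim(2^j\delta(x))^{-1}Z(x)$, which suffices.

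Suppose $x\in\Omega$, and put $a=\rho(x)$. Define
$$\hat k(\xi)=\hat\psi(\xi)\,\frac{i\xi}{a\xi\cdot\xi},\qquad k_j=2^{j(d-1)}k(2^j\cdot).$$
By ellipticity, the Schwartz seminorms of $k$ are bounded independently of $x$. We have $\Delta_jG=-k_j*\operatorname{div}(aG)$. The distribution $\Xi=-\operatorname{div}(\rho G-F)-g$ vanishes in $\Omega$, and
$$\Delta_jG=-k_j*\operatorname{div}((a-\rho)G)-k_j*\operatorname{div}F+k_j*g+k_j*\Xi .$$
We evaluate the four terms at $x$.

* Since $\sum_j2^{js}|\nabla k_j(z)|\lesssim|z|^{-d-s}$, the first terms contribute at most $C\mathcal K_\rho G(x)$.
* The second term is at most $CM\tilde\Delta_jF(x)$.
* The third term is at most $C2^{-j}Mg(x)$.
* In the fourth term, we may replace the test function $k_j(x-\cdot)$ by $(1-\chi)k_j(x-\cdot)$. Here $\chi\in C_c^\infty(B(x,\delta(x)))$ equals $1$ on $B(x,\delta(x)/2)$, and $|\nabla\chi|\lesssim1/\delta(x)$. The decay of $k$ then gives the bound $C(2^j\delta(x))^{-1}Z(x)+C2^{-j}Mg(x)$.

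This proves (3.6). By (3.5) and the Fefferman–Stein inequality, $\nabla V\in H^{s,p}(\mathbb R^d)^d$ with the required bound. Hence $V\in H^{1+s,p}_D(\mathbb R^d)$. ∎

We can now prove the first main result.

**Theorem 3.8.** Every pair $(s,p)$ satisfying (1.2) is regular in both scales $H$ and $W$.

*Proof.* If $s=0$, then (1.2) implies $p\in I$. The case $s<0$ follows from the case $s>0$ by duality. For fixed $p$, condition (1.2) is open in $s$, so the scale $W$ follows from the scale $H$ by (F2). It remains to treat $X=H$ and $s>0$.

*Choice of exponents.* Here $\theta=1/p-1/p_+$ is positive. By Lemma 3.3(1) and (2), there are $r>1/\theta$ and $\tau\in(s,1/r)$ with $\rho\in\mathcal N(\tau,r)$. Choose $q\in(\max(2,p),p_+)$ with $1/r<1/p-1/q$.

We also have $s>d(1/p-1/p_-)$. This is trivial if $p>p_-$ and is part of (1.2) otherwise. Choose $t\in(p_-,2)$ with $s>d(1/p-1/t)$, taking $t\le p$ if $p>p_-$.

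*Boundedness and injectivity.* By Lemma 3.3(4), $\rho$ is a multiplier on $H^{s,p}(\mathbb R^d)$. So $L:H^{1+s,p}_D\to H^{s-1,p}_D$ is bounded by (2.2). It is injective because $H^{1+s,p}_D\hookrightarrow W^{1,t}_D$ and $t\in I$.

*Surjectivity.* Let $f\in H^{s-1,p}_D$. By Hahn–Banach, extend $V\mapsto\langle f,V|_\Omega\rangle$ from $H_D^{1-s,p'}(\mathbb R^d)$ to some $\tilde f\in H^{s-1,p}(\mathbb R^d)$. Put $F_0=(1-\Delta)^{-1}\tilde f$ and $F=\nabla F_0$. Then
$$\tilde f=F_0-\operatorname{div}F,\qquad\|(F_0,F)\|_{H^{s,p}}\lesssim\|f\|_{H^{s-1,p}_D}.$$
For $v\in C_D^\infty(\Omega)$ we have $\langle f,v\rangle=\langle\tilde f,\mathcal Ev\rangle$. Transforming the integrals over $\mathbb R^d\setminus\overline\Omega$ by the maps $\Theta_i$, we find
$$\langle f,v\rangle=\int_\Omega H_0\bar v+H\cdot\overline{\nabla v},\qquad|\mathbf H|\lesssim1_\Omega\,\mathcal R(F_0,F).$$
By Lemma 3.2 and Proposition 3.6, there is $u\in W^{1,t}_D$ with $Lu=f$ on $C_D^\infty(\Omega)$ and $\|\mathbf u\|_Y\lesssim\|f\|_{H^{s-1,p}_D}$.

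Moreover $u\in W^{1,p}_D$, since either $p<t$, or $p\in I$ and $\mathbf H\in L^p$. Testing with $v\in C_c^\infty(\Omega)$, extended by zero, gives
$$-\operatorname{div}(\rho\nabla u)=F_0-u-\operatorname{div}F\quad\text{in }\mathcal D'(\Omega).$$
Lemma 3.7 yields $u\in H^{1+s,p}_D$, with norm at most $C\|f\|_{H^{s-1,p}_D}$. If $f\in L^\infty(\Omega)$, then $u$ is the Lax–Milgram solution by uniqueness in $W^{1,t}_D$. ∎

The constant in this proof depends only on the geometry, the exponents, $\rho_\bullet$, $\rho^\bullet$, the multiplier norm, and the norms of $T$ on $L^t$ and $L^q$. We now add the lower order terms.

**Proposition 3.9.** Let $\lambda\in\mathbb C$, and suppose that $A+\lambda:W_D^{1,p_0}\to W_D^{-1,p_0}$ is invertible for some $p_0$. Then $p_0\in I$. Further, let $(s,p)$ satisfy (1.2), and assume:

* if $s>0$, that $\beta_{\rm div}\in\mathcal M(H^{\tau,p}(\Omega))$ for some $\tau\in(s,1/p)$;
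* if $s<0$, that $\beta_g\in\mathcal M(H^{\tau,p'}(\Omega))$ for some $\tau\in(-s,1/p')$.

Then $A+\lambda:X^{1+s,p}_D\to X_D^{s-1,p}$ is a topological isomorphism for $X\in\{H,W\}$.

*Proof.* Put $P=A+\lambda-L$. For any $0<s<1/p$, the operator $P+\nabla\cdot\beta_{\rm div}$ is bounded from $W^{1,p}_D$ to $H^{s-1,p}_D$. Indeed, $\beta_g\cdot\nabla u\in L^p$, and the trace theorem applies on $H^{1-s,p'}_D$ because $1-s>1/p'$. The term $\eta u$ is handled by Sobolev embedding, since
$$\frac1d+\Big(\frac1p-\frac1d\Big)_++\Big(\frac1{p'}-\frac{1-s}d\Big)_+<1.$$
Also, $\nabla\cdot\beta_{\rm div}$ is bounded from $L^p$ to $W_D^{-1,p}$. Consequently $P:W^{1,p}_D\to W^{-1,p}_D$ is compact for every $p$.

Thus $L$ is Fredholm of index zero on $W_D^{1,p_0}$. It is injective if $p_0\ge2$, and it has dense range if $p_0\le2$. So $p_0\in I$. In the same way, $A+\lambda$ is Fredholm of index zero on $W^{1,t}_D$ for $t\in I$. It is injective if $t\ge p_0$, and it has dense range if $t\le p_0$. So it is invertible for all $t\in I$.

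Now let $s>0$ satisfy (1.2). By Lemma 3.3 and (2.2), the assumption on $\beta_{\rm div}$ makes $P:W^{1,p}_D\to H_D^{s-1,p}$ bounded. Hence $P$ is compact on $H^{1+s,p}_D$, and $A+\lambda$ has index zero there by Theorem 3.8. It is injective because $H^{1+s,p}_D$ embeds into $W^{1,t}_D$ for some $t\in I$. Duality and real interpolation give the remaining cases. ∎

Together with (3.3), this gives the announced form of [MR, Thm. 3.9].

**Corollary 3.10.** Let $A+\lambda:W^{1,p}_D\to W^{-1,p}_D$ be invertible, and let $X\in\{H,W\}$. Then $A+\lambda:X^{1+s,p}_D\to X^{s-1,p}_D$ is a topological isomorphism in each of the following cases.

1. $\rho,\beta_{\rm div}\in\mathcal M(H^{\tau,p}(\Omega))$ with $0<\tau<1/p$, and $0\le s<\tau(1-p/p_+)$.
2. $\rho,\beta_g\in\mathcal M(H^{\tau,p'}(\Omega))$ with $0<\tau<1/p'$, and $-\tau(1-p'/(p_-)')<s\le0$.

## 4 The exact condition on the coefficients

We first show that (Div) characterizes the boundedness of $L$ slightly above the energy space. Let $b_j=2^{-j}\operatorname{div}\Delta_j\rho$, where the divergence is taken in each column. These functions are uniformly bounded.

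**Lemma 4.1.** Assume (Div), without loss of generality with $\sigma<1$. Then
$$\langle b_j\rangle_{1,B}\lesssim(2^jR)^{-\sigma}\tag{4.1}$$
for all $j\ge0$ and all balls $B$ of radius $R\le1$. Moreover, $L:H^{1+s,2}_D\to H^{s-1,2}_D$ is bounded for $0<s<\sigma/2$.

*Proof.* For (4.1) we may assume $2^{-j}\le R\le1/3$. Put $\varepsilon=2^{-j}/R$. Let $|g|\le1_B$ and $v=2^{-j}\Delta_jg$. Then
$$\int(b_j)_k\,g=-\int_\Omega\rho e_k\cdot\nabla v,\qquad|v|\lesssim\varepsilon R,\qquad|\nabla v|\lesssim1.$$
Choose $\chi\in C_c^\infty(3B\cap\Omega)$ with $0\le\chi\le1$ and $|\nabla\chi|\lesssim2^j$, equal to $1$ on $2B\cap\Omega\cap\{\delta\geq2^{-j}\}$. By (Div), the part $\chi v$ contributes at most $C\varepsilon^\sigma|B|$. By (2.1) and the decay of $\psi$,
$$\int_\Omega|\nabla((1-\chi)v)|\lesssim|2B\cap\{\delta\le2^{-j}\}|+\int_{(2B)^c}(|\nabla v|+2^j|v|)\lesssim\varepsilon|B|.$$
This proves (4.1).

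Let $G\in H^{s,2}(\mathbb R^d)^d$ and $G_k=\Delta_kG$. We claim that
$$2^{-j}\|\Delta_j\operatorname{div}(\rho G_k)\|_2\lesssim\min(1,2^{-(j-k)\sigma/2})\|G_k\|_2.\tag{4.2}$$
This is clear if $k\ge j-3$. Otherwise the frequency supports allow us to replace $\rho$ by $\tilde\Delta_j\rho$. The product rule then bounds the left side by
$$C\sum_{|i-j|\le2}\||b_i|\,|G_k|\|_2+C2^{-j}\|\nabla G_k\|_2.$$
The last term is at most $C2^{k-j}\|G_k\|_2$. For $Q\in\mathcal D_k$, (4.1) and the boundedness of $b_i$ give $\langle b_i\rangle_{2,Q}\lesssim2^{-(j-k)\sigma/2}$. Together with (3.2), this proves (4.2).

For $0<s<\sigma/2$, Young's inequality for sequences now gives $\|\operatorname{div}(\rho G)\|_{H^{s-1,2}}\lesssim\|G\|_{H^{s,2}}$. Apply this to the gradient of an extension of $u$, and use (2.2). ∎

**Lemma 4.2.** If $L:H^{1+s,2}_D\to H^{s-1,2}_D$ is bounded for some $s\in(0,\frac12)$, then (Div) holds.

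*Proof.* Let $B,R,\varepsilon,v$ be as in (Div), and put $\ell=\sqrt\varepsilon R$. A smooth partition of unity at scale $\ell$ gives $v=\sum v_i$. Here the $v_i$ are supported in $O((R/\ell)^d)$ balls $B_i$ of radius $\ell$ with bounded overlap, and $|v_i|\le\varepsilon R$, $|\nabla v_i|\lesssim1$.

By (2.1), the pieces for which $2B_i$ meets $\partial\Omega$ contribute at most $C\sqrt\varepsilon|B|$. For each other piece, choose $u_i\in C_c^\infty(2B_i)$ with $\nabla u_i=e_k$ on $B_i$ and $\|u_i\|_{H^{1+s,2}}\lesssim\ell^{d/2-s}$. Interpolation gives $\|v_i\|_{H^{1-s,2}}\lesssim(\varepsilon R)^s\ell^{d/2}$. Therefore
$$\Big|\int_\Omega\rho e_k\cdot\nabla v_i\Big|=\Big|\int_\Omega\rho\nabla u_i\cdot\nabla v_i\Big|\lesssim\varepsilon^{s/2}\ell^d.$$
Summation gives (Div) with $\sigma=s/2$. ∎

Condition (Div) gives boundedness only on one side of $s=0$, so Sneiberg's theorem does not apply. We use accretivity instead, for both $L$ and its inverse.

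**Theorem 4.3.** The following are equivalent.

* **(a)** $\rho$ satisfies (Div).
* **(b)** For every $p\in I$ there is $\bar s>0$ such that $(s,p)$ is regular in both scales for $0\le s<\bar s$.
* **(c)** For some $p\in I$ and some $s\in(0,1/p)$, every $u\in W^{1,p}_D$ with $Lu\in H^{s-1,p}_D$ belongs to $H^{1+s,p}_D$.

If $\rho$ is scalar, these are also equivalent to

* **(d)** $\rho\in\mathcal M(H^{\tau,r}(\Omega))$ for some $0<\tau<1/r<1$.

*Proof.* Write $V_s=H_D^{1+s,2}$, and give $V_0$ the inner product induced by $L_0=-\Delta+1$. By Theorem 3.8 and Example 3.4, $L_0:V_s\to H_D^{s-1,2}$ is an isomorphism for small $s\ge0$.

Let $S$ be either $L_0^{-1}L$ or its inverse. In both cases $S$ is bounded on $V_0$ and $\operatorname{Re}(Su,u)\ge c\|u\|^2$. Hence $\|1-\alpha S\|_{V_0\to V_0}<1$ for small $\alpha>0$. Suppose that $S$ is also bounded on some $V_{s_0}$ with $s_0>0$. Then $1-\alpha S$ has norm less than $1$ on $[V_0,V_{s_0}]_\theta=V_{\theta s_0}$ for small $\theta$, so $S$ is invertible there. We have shown:

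$(*)$ If either $L:V_{s_0}\to H_D^{s_0-1,2}$ or $L^{-1}:H_D^{s_0-1,2}\to V_{s_0}$ is bounded for some small $s_0>0$, then both are bounded for all sufficiently small $s>0$.

(a)⇒(b). By Lemma 4.1 and $(*)$, some pair $(s,2)$ with $s>0$ is regular in the scale $H$. If $p\ne2$, choose $p_1\in I$ with $p$ strictly between $2$ and $p_1$. Interpolating $L$ and $L^{-1}$ between $(s,2)$ and $(0,p_1)$ gives a regular pair $(\bar s,p)$ with $\bar s>0$. Complex and real interpolation with $(0,p)$ give (b).

(b)⇒(c) is immediate.

(c)⇒(a). By the closed graph theorem, $L^{-1}:H^{s-1,p}_D\to H^{1+s,p}_D$ is bounded. If $p\ne2$, interpolate with $(0,p_1)$, where $p_1\in I$ lies on the other side of $2$. After a further interpolation with $(0,2)$, the map $L^{-1}:H_D^{s_0-1,2}\to V_{s_0}$ is bounded for small $s_0>0$. Now apply $(*)$ and Lemma 4.2.

(d)⇒(b) follows from (3.3) and Theorem 3.8.

(a)⇒(d) for scalar $\rho$. In this case $b_j=2^{-j}\nabla\Delta_j\rho$. For $j\ge1$, the function $\Delta_j\rho$ is the convolution of $b_j$ with a kernel whose $L^1$ norm is bounded independently of $j$. So (4.1) gives
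$$\langle\Delta_j\rho(\cdot+h)-\Delta_j\rho\rangle_{1,B}\lesssim\min(1,2^j|h|)\,(2^jR)^{-\sigma}.$$
This is clear for $j=0$ as well. Summing over $j$, we obtain $\rho\in\mathcal N(\sigma,1)$. Lemma 3.3(2) and (4) give (d). ∎

**Remark 4.4.**

1. By duality, an extension to negative $s$ is possible exactly when $\rho^*$ satisfies (Div).
2. The matrix $\rho=\operatorname{diag}(a_1,\dots,a_d)$ satisfies (Div) if each $a_k$ is independent of $x_k$. The $a_k$ need not have any fractional differentiability.
3. Suppose that $\beta_{\rm div}\in\mathcal M(H^{\tau,p}(\Omega))$ with $0<\tau<1/p$, and that $A+\lambda$ is invertible on $W^{1,p}_D$. The proof of Proposition 3.9 shows that $A+\lambda-L$ maps $W_D^{1,p}$ into $H_D^{s-1,p}$ for small $s>0$. Hence (Div) also characterizes extrapolation to $s>0$ for $A+\lambda$.

## 5 Optimality of the range

We use the following consequence of [She, Thm. 3.3 and the proof of Lemma 3.5]. Let $\rho$ be real and symmetric on a bounded Lipschitz domain, and let $n>2$. Suppose that
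$$\langle\nabla u\rangle_{n,B}\lesssim\langle\nabla u\rangle_{2,CB}\tag{5.1}$$
for all small interior or boundary balls $B$, and for all weak solutions of $\operatorname{div}\rho\nabla u=0$ in $CB\cap\Omega$ which vanish on $CB\cap\partial\Omega$. Then $-\nabla\cdot\rho\nabla:W_0^{1,p}\to W^{-1,p}$ is invertible for $2<p<n$.

**Theorem 5.1.** Let $d\ge2$, $\Omega=(-5,5)^d$, $D=\partial\Omega$, $0<\kappa\le1$ and $2<q<\infty$. There is a real symmetric $\rho$ with the following properties.

1. $I=(q',q)$, and $m(\theta)=\kappa\theta$ for $0<\theta<1$.
2. For $p\in I$, the pair $(s,p)$ is regular, in either scale, if and only if (1.2) holds.
3. If $q>d$, this equivalence holds for all $p\in(1,\infty)$.

*Proof.* *Step 1: a planar quasiconformal map.* Put $\gamma=\kappa/q$. For a large integer $k$ let
$$a=\frac1{2k},\qquad b=k^{-2/(2-\kappa)},\qquad b'=b^{1-\gamma}.$$
Since $2\gamma<\kappa$, we have $b<b'<a$ for large $k$. Choose $k^2$ disjoint closed disks $\overline{B(z_i,a)}$ inside the open unit disk $\mathbb D$.

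Let $\Psi$ be a smooth diffeomorphism of $\mathbb R^2$ which is the identity outside these disks and radial about $z_i$ inside them. We require that $\Psi(z_i+bz)=z_i+b'z$ for $z$ in a neighbourhood of $\overline{\mathbb D}$. Starting with $\Phi_0=\mathrm{id}$, define
$$\Phi_{n+1}(z_i+bz)=z_i+b'\Phi_n(z)\quad(z\in\mathbb D),\qquad\Phi_{n+1}=\Psi\quad\text{elsewhere}.$$
These diffeomorphisms have uniformly bounded distortion and converge uniformly. Their limit $\Phi$ is therefore quasiconformal.

Put $\mathbb D_0=\mathbb D$ and $\mathbb D_{n+1}=\bigcup_i(z_i+b\mathbb D_n)$. Then $K=\bigcap_n\overline{\mathbb D_n}$ is a self-similar $(2-\kappa)$-set, and $|\mathbb D_n|\approx b^{n\kappa}$. On each component of $\mathbb D_n\setminus\mathbb D_{n+1}$, the map $\Phi$ is a rescaled copy of $\Psi$ whose derivative is multiplied by $b^{-n\gamma}$. Also $\operatorname{dist}(\cdot,K)\approx b^n$ there. Hence both singular values of $D\Phi$ are comparable to
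$$\Lambda:=\min(1,\operatorname{dist}(\cdot,K))^{-\gamma}.$$
Set $J=\det D\Phi$ and $\rho'=J\,(D\Phi)^{-1}(D\Phi)^{-T}$. This matrix is bounded, symmetric and elliptic. It is the identity outside $\mathbb D$, and $|\nabla\rho'|\lesssim1/\operatorname{dist}(\cdot,K)$.

*Step 2: the coefficient matrix.* Write $x=(x',y)\in\mathbb R^2\times\mathbb R^{d-2}$, and put $\rho=\operatorname{diag}(\rho'(x'),\mathrm{Id})$.

If $q>d$, we modify $\rho$ in $B(x_0,1)$, where $x_0=3e_1$. With $r=|x-x_0|$ and $e=(x-x_0)/r$, put
$$\rho=e\otimes e+\beta(r)(\mathrm{Id}-e\otimes e).$$
Here $\beta$ is smooth and positive, equals $1$ near $r=1$, and
$$\beta(r)=\frac{\nu(\nu+d-2)}{d-1}\quad\text{for }r\le\tfrac12,\qquad\nu=1-\frac dq.$$
The separated solutions near $x_0$ are $r^{\nu_l}Y_l(e)$, where $Y_l$ is a spherical harmonic of degree $l$. The exponents $\nu_l$ increase with $l$, and $\nu_1=\nu$.

Example 3.4 gives $m(\theta)\ge\kappa\theta$. Since $\rho'$ is smooth and nonconstant on $\mathbb D\setminus\mathbb D_1$, self-similarity gives $h_0\ne0$ such that
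$$\|\rho(\cdot+b^nh_0)-\rho\|_{1/\theta}\gtrsim b^{n\kappa\theta}\qquad(n\geq0).$$
So $m(\theta)=\kappa\theta$ by Lemma 3.3(1).

*Step 3: (5.1) holds for $2<n<q$.* Odd reflection in the faces of $\Omega$ reduces this to interior solutions. For small balls we can treat the product structure and the modification separately. Let $B$ have radius $R$, and normalize $\langle\nabla u\rangle_{2,CB}=1$.

In the product case, the $y$-derivatives of $u$ are again solutions. The inequalities of Caccioppoli and Poincaré, with local boundedness of solutions, give a constant $c$ such that
$$R^{-1}|u-c|+|\nabla_yu|+R|\nabla_y^2u|\lesssim1\quad\text{on }3B.$$
For almost every $y$, the function $w=u(\Phi^{-1}(\cdot),y)$ solves $-\Delta w=(\Delta_yu/J)\circ\Phi^{-1}$.

Let $\Lambda_B=\inf_{3B}\Lambda$ and $(x',y)\in B$. The set $\Phi(B(x',R))$ has area at least $c_1R^2\Lambda_B^2$. By quasisymmetry [AIM, Ch. 3], it contains a disk of radius $c_2R\Lambda_B$ centred at $\Phi(x')$. On this disk, $|w-c|\lesssim R$ and $|\Delta w|\lesssim R^{-1}\Lambda_B^{-2}$. The gradient estimate for Poisson's equation gives $|\nabla w(\Phi(x'))|\lesssim1/\Lambda_B$. Hence $|\nabla u|\lesssim\Lambda/\Lambda_B$ on $B$.

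Finally, $\langle\Lambda\rangle_{n,B}\lesssim\Lambda_B$, because $K$ is a $(2-\kappa)$-set and $n\gamma<\kappa$. This proves (5.1) in the product case.

For the modification, if $x_0\notin4B$, then $\rho$ is smooth at scale $R$ and $|\nabla u|\lesssim1$ on $B$. If $x_0\in4B$, expansion in spherical harmonics bounds the $L^2$ mean of $u-u(x_0)$ on the sphere of radius $r\le6R$ about $x_0$ by $CR(r/R)^\nu$. Interior estimates then give $|\nabla u|\lesssim(R/r)^{d/q}$ on $B$, and (5.1) follows again.

By Shen's theorem and Proposition 3.9, $p_+\ge q$.

*Step 4: solutions which are not regular.* Let $u_1=\chi'(x')\chi''(y)\Phi^1(x')$, where $\Phi^1$ is the first component of $\Phi$. Here $\chi'\in C_c^\infty(2\mathbb D)$ equals $1$ near $\overline{\mathbb D}$, and $\chi''$ is a cutoff in $(-5,5)^{d-2}$ equal to $1$ near $0$. Since $\operatorname{div}(\rho'\nabla\Phi^1)=0$, we have $u_1\in W_0^{1,2}(\Omega)$ and $Lu_1\in L^\infty(\Omega)$.

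We have $|\nabla\Phi^1|\approx\Lambda\notin L^q_{\rm loc}$. Hence $p_+=q$, and $p_-=q'$ by symmetry. This proves (1).

The gradient $\nabla\Phi^1$ takes different constant values near $\partial\mathbb D$ and near $\partial\mathbb D_1$. By self-similarity there is $h_1\ne0$ such that, for $h=b^nh_1$,
$$\|\nabla u_1(\cdot+h)-\nabla u_1\|_p\gtrsim b^{-n\gamma}b^{n\kappa/p}\approx|h|^{\kappa(1/p-1/q)}.$$
First differences of a function in $X^{s,p}(\mathbb R^d)$, $0<s<1$, are $o(|h|^s)$ in $L^p$, by density of smooth functions. So $u_1\notin X_D^{1+s,p}$ if $p<q$ and $s\ge\kappa(1/p-1/q)$. These pairs are not regular.

If $q>d$, let $u_2=\chi\,r^\nu e\cdot e_1$, where $\chi\in C_c^\infty(B(x_0,\frac12))$ equals $1$ near $x_0$. Again $u_2\in W_0^{1,2}(\Omega)$ and $Lu_2\in L^\infty(\Omega)$. By homogeneity, the second differences of $u_2$ have $L^p$ norm at least $c|h|^{\nu+d/p}$ for small $h$. For functions in $X^{1+s,p}(\mathbb R^d)$ they are $o(|h|^{1+s})$. So $u_2\notin X_D^{1+s,p}$ if $p\geq q$ and $s\ge d(1/p-1/q)$.

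Thus regularity fails whenever the right inequality in (1.2) fails, for the values of $p$ in (2) and (3). Since $L=L^*$, duality gives the same for the left inequality. Theorem 3.8 provides the converse. ∎

**Remark 5.2.**

1. Taking $\kappa$ slightly larger than $\tau p$ shows that the bound $\tau(1-p/p_+)$ in Corollary 3.10 cannot be replaced by a larger function of $\tau$, $p$ and $p_+$, for $p_+\in(\max(p,p'),\infty)$.
2. Optimality refers to the data $p_\pm$ and $m$, and is shown for linear $m$. An individual operator may have a larger range. We do not claim optimality for $p\notin I$ when $p_+\le d$. Under (Div) alone we obtain some $\bar s>0$, but we do not determine its best value.
3. In the treatment of the van Roosbroeck system in [MR, Sect. 4], extrapolation is applied to the Poisson operator, which is assumed invertible on $W_D^{1,q}$ for some $q>3$. By Remark 4.4(3), condition (Div) on the permittivity is necessary and sufficient for that step. For piecewise Lipschitz materials as in Example 3.4, Proposition 3.9 also makes this operator an isomorphism $H_D^{1+s,2}\to H_D^{s-1,2}$ for all $0\le s\le\frac12-\frac1q$, and so for $s=\frac16$.
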